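\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{a4wide,hyperref,enumitem}
\usepackage[T1]{fontenc}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue,linktocpage}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thm-intro}{Theorem}
\newtheorem{cor-intro}[thm-intro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\k}{\boldsymbol{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\textup{D}}
\newcommand{\SD}{\textup{SD}}
\newcommand{\SH}{\textup{SH}}
\newcommand{\SC}{\textup{SC}}
\newcommand{\ev}{\textup{ev}}
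\newcommand{\vb}{\,|\,}

\title{Semi-Dilations without Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	In this paper, we compare the two hierarchies of Liouville domains given by the order of dilation and the order of semi-dilation. We show that they differ over every field of positive characteristic, where $T^*\CP^n$ can have a semi-dilation but no dilation of any order, and we find the exact range of dimensions in which they can differ for cotangent bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary}

Let $X$ be a Liouville domain and $\k$ be a field. A \textit{dilation} on $X$, introduced by Seidel and Solomon in \cite{seidel-solomon}, is a class in symplectic cohomology which the BV operator sends to the unit. In \cite{zhou}, Zhou extended this notion in two ways, using $S^1$-equivariant symplectic cohomology truncated after $m$ steps. The domain has an \textit{$m$-dilation} if the unit $1$ vanishes there. It has an \textit{$m$-semi-dilation} if some class
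\[1+u^{-1}a_1+\ldots+u^{-m}a_m\qquad\text{with }a_i\in H^{2i}(X;\k)\]
vanishes there, where $u$ is the equivariant parameter. The least such values of $m$ are the \textit{order of dilation} $\D(X)$ and the \textit{order of semi-dilation} $\SD(X)$. See Section \ref{sec:dilations} for the definitions.

Both orders obstruct exact embeddings, but they have different origins. Finiteness of $\D(X)$ is the existence of a cyclic dilation with $h=1$ in the sense of Li \cite{li}, and also the finiteness of the first Gutt--Hutchings capacity \cite{gutt-hutchings}, see \cite[Remarks 1.1 and 1.2]{zhou}. On the other hand, $\SD(X)$ is the one adapted to symplectic field theory, where it leads to a level of the hierarchy of contact manifolds of Moreno and Zhou \cite{moreno-zhou}. We always have $\SD(X)\leq\D(X)$. The problem we address is whether the two are equal, or at least finite at the same time. We know of no example in the literature which separates them. We prove that the answer is negative in every positive characteristic:

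\begin{thm-intro}[Theorem \ref{thm:projective}]\label{thm:intro-projective}
	Let $\k$ be a field of characteristic $p>0$, and $n$ be a positive multiple of $p$, which is odd if $p$ is odd. Then
	\[\SD(T^*\CP^n)=q\qquad\text{and}\qquad\D(T^*\CP^n)=\infty\]
	where $q$ is the largest power of $p$ dividing $n$.
\end{thm-intro}

The smallest example has the base $\CP^p$, of dimension $2p$. This cannot be improved among cotangent bundles. Call a closed connected manifold \textit{admissible} if it is spin, or if $\k$ has characteristic $2$.

\begin{thm-intro}[Theorem \ref{thm:range}]\label{thm:intro-range}
	There is an admissible $d$-manifold $M$ with $\SD(T^*M)\neq\D(T^*M)$ if and only if $\k$ has characteristic $p>0$ and $d\geq 2p$. In that case, $M$ can be chosen with $\SD(T^*M)=p$ and $\D(T^*M)=\infty$.
\end{thm-intro}

The order of dilation depends only on the symplectic cochain complex with its circle action and unit. Our calculation shows that the order of semi-dilation does not:

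\begin{cor-intro}[Corollary \ref{cor:handle}]
	Let $\k$ have characteristic $2$. There is an $8$-dimensional Weinstein domain with $\SD=2$ such that attaching a single subcritical handle to it gives a domain with $\SD=\infty$.
\end{cor-intro}

We stress that in characteristic zero, which is the default setting of \cite{zhou}, we settle the problem only for cotangent bundles of spin manifolds. We do not know whether $\SD(X)=\D(X)$ over $\Q$ for every Liouville domain $X$.

Our strategy is as follows: Viterbo's theorem turns both orders into statements about the Borel construction of the free loop space $\cL M$. They are determined by the ring $I_m(M)$ of those classes on the constant loops $M\times\CP^m$ which extend over $\cL M\times_{S^1}S^{2m+1}$, see Proposition \ref{prp:criterion}. If $\mu$ is the top class of $M$, then an $m$-semi-dilation is obstructed exactly when $\mu$ extends, and an $m$-dilation is obstructed exactly when some class $\mu+u(\ldots)$ extends. For $M=\CP^n$, the Borel construction has an infinite cyclic cover on which the hyperplane class $x$ is defined. The deck transformation acts by the shift $x\mapsto x+u$, and in the relevant degree the classes which extend are the invariants of this shift, see the \hyperlink{shift}{Shift Lemma}.

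To illustrate, take $n=p=2$, so that $\mu=x^2$. The shift acts on the quadratic monomials by
\[x^2\mapsto x^2+u^2\ ,\qquad xu\mapsto xu+u^2\ ,\qquad u^2\mapsto u^2\ .\]
So $x^2$ is invariant modulo $u^2$ but not modulo $u^3$, which gives $\SD(T^*\CP^2)=2$. However, $x^2+xu$ is invariant to all orders, which gives $\D(T^*\CP^2)=\infty$. In Floer-theoretic terms, $1+u^{-1}x$ is killed, while $1$ never is.

The ingredients have a history. That the existence of a dilation depends on the characteristic was observed in \cite{seidel-solomon}. The BV operator for $\CP^n$, which accounts for the case $m=1$ of our calculation, was found by Hepworth \cite{hepworth}. The invariant $x^p-xu^{p-1}$ is the total Steenrod power of $x$, and such equivariant classes on free loop spaces go back to B\"okstedt and Ottosen \cite{bo-orbits}, who also calculated the mod $p$ equivariant cohomology groups of $\cL\CP^n$ in \cite{bo-projective}. Our use of the power maps for Theorem \ref{thm:intro-range} follows Burghelea, Fiedorowicz, and Gajda \cite{bfg}. Our contribution is to calculate the restriction to the constant loops at each finite stage, and to deduce the two orders from it.

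\subsection{Background}

All homology and cohomology groups have coefficients in the field $\k$ unless we indicate otherwise. Liouville domains are connected, and come with a trivialisation of the square of the canonical bundle, so that symplectic cohomology is $\Z$-graded with the unit in degree zero. We write $T^*M$ also for a disk cotangent bundle, with its standard grading. See \cite{cieliebak-eliashberg} for Weinstein domains and handle attachments.

The circle $S^1=\R/\Z$ acts on the space $\cL M$ of continuous free loops by rotation, and on $S^{2m+1}\subset\C^{m+1}$ by scalars. We write $\ev\colon\cL M\to M$ for the evaluation at $0$, and $H^*(\CP^m)=\k[u]/(u^{m+1})$ with $|u|=2$.

\section{Dilations and Free Loop Spaces}

In this section, we will recall the two orders from \cite{zhou}, and translate them into topology in the case of cotangent bundles.

\subsection{Dilations and Semi-Dilations}\label{sec:dilations}

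The symplectic cochain complex $\SC^*(X)$ of a Liouville domain $X$ is an \textit{$S^1$-complex}, i.e.\ it has operators $\delta^i$ of degree $1-2i$ for $i\geq 0$, where $\delta^0$ is the Floer differential, satisfying $\sum_{i+j=l}\delta^i\circ\delta^j=0$ for every $l$. For $m\geq 0$, we have the complex
\[F^m(X):=\SC^*(X)\otimes\k\langle 1,u^{-1},\ldots,u^{-m}\rangle\]
with the differential $\sum_i u^i\delta^i$, where positive powers of $u$ are set to zero. The constant orbits form a subcomplex on which $\delta^i=0$ for $i\geq 1$. Its inclusion induces
\[c_m\colon H^*(X)\otimes\k\langle 1,u^{-1},\ldots,u^{-m}\rangle\to H^*(F^m(X))\ .\]

\begin{dfn}[\cite{zhou}]\label{dfn:dilation}
	We say $X$ has an \textit{$m$-dilation} if $c_m(1)=0$. We say $X$ has an \textit{$m$-semi-dilation} if
	\[c_m(1+u^{-1}a_1+\ldots+u^{-m}a_m)=0\]
	for some $a_i\in H^{2i}(X)$. We write $\D(X)$, respectively $\SD(X)$, for the least such $m$, and we set it to $\infty$ if there is none.
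\end{dfn}

\begin{rmk}
	In \cite{zhou}, semi-dilations are defined using the connecting map from positive equivariant symplectic cohomology. Its image is $\ker c_m$ by the long exact sequence, so the two definitions agree.
\end{rmk}

The following is the functoriality which makes the orders into embedding obstructions:

\begin{prp}[{\cite[Section 3]{zhou}}]\label{prp:transfer}
	For a Liouville subdomain $X\subset X'$, there is a Viterbo transfer map $H^*(F^m(X'))\to H^*(F^m(X))$ which is intertwined by the maps $c_m$ with the restriction $H^*(X')\to H^*(X)$ applied to the coefficient of each $u^{-i}$.
\end{prp}

\subsection{Cotangent Bundles}

Let $M$ be an admissible $d$-manifold throughout this section. It has a fundamental class $[M]$ over $\k$, and we write $\mu\in H^d(M)$ for the class with $\langle\mu,[M]\rangle=1$.

\begin{dfn}
	We define $\cL_m M:=(\cL M\times S^{2m+1})/S^1$. It is a bundle over $\CP^m$ with fibre $\cL M$, and the constant loops give the subbundle
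	\[\iota\colon M\times\CP^m\hookrightarrow\cL_m M\ .\]
	We write
	\[I_m(M)\subset H^*(M\times\CP^m)=H^*(M)[u]/(u^{m+1})\]
	for the image of $\iota^*$, and $I_m^d(M)$ for its part of degree $d$. Note that $I_m(M)$ is a subring containing $u$.
\end{dfn}

We will use the equivariant form of Viterbo's theorem. The non-equivariant statement, and the reason for the admissibility condition, can be found in \cite{abouzaid}. For the statement as an equivalence of $S^1$-complexes, which gives the truncated version below, see \cite{zhao}.

\begin{thm}[\cite{viterbo1}, \cite{viterbo2}, \cite{zhao}]\label{thm:viterbo}
	There is an isomorphism
	\[H^*(F^m(T^*M))\simeq H_{d-*}(\cL_m M)\]
	which identifies $c_m$ with $\iota_*$, where $u^{-i}a$ corresponds to $(a\cap[M])\times[\CP^i]$.
\end{thm}

This gives the criterion on which the rest of the paper is based:

\begin{prp}\label{prp:criterion}
	For $m\geq 0$, we have
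	\begin{enumerate}
		\item $\D(T^*M)>m$ if and only if $I_m^d(M)$ contains a class which is congruent to $\mu$ modulo $u$,
		
		\item $\SD(T^*M)>m$ if and only if $I_m^d(M)$ contains $\mu$.
	\end{enumerate}
\end{prp}

\begin{proof}
	Let $K\subset H_d(M\times\CP^m)$ be the kernel of $\iota_*$. Since $\k$ is a field and $H_d(M\times\CP^m)$ is finite-dimensional, $K$ and $I^d_m(M)$ are the annihilators of each other.
	
	By Theorem \ref{thm:viterbo}, there is no $m$-dilation if and only if $[M]\times[\CP^0]\notin K$. This means that some element of $I_m^d(M)$ takes the value $1$ on $[M]\times[\CP^0]$, which is (i).
	
	The classes in the definition of an $m$-semi-dilation correspond to the elements of $H_d(M\times\CP^m)$ on which $\mu$ takes the value $1$. Hence there is no $m$-semi-dilation if and only if $\mu$ annihilates $K$, which is (ii).
\end{proof}

\section{Topological Tools}

In this section, we will prove two lemmas on $I_m(M)$. The first one calculates it in the degree we need for complex projective spaces. The second one restricts its shape for all manifolds.

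\subsection{The Shift on the Loop Space of $\CP^n$}

We need the following part of the homology of $\cL\CP^n$:

\begin{prp}[\cite{ziller}, \cite{cjy}]\label{prp:ziller}
	For $n\geq 1$, we have
	\[H_{2n-1}(\cL\CP^n;\Z)\simeq\Z\qquad\text{and}\qquad H_{2n}(\cL\CP^n;\Z)\simeq\Z\oplus\Z/(n+1)\ .\]
\end{prp}

Write $H^*(\CP^n)=\k[x]/(x^{n+1})$, where $x$ is the reduction of an integral generator. Since $\ev$ has a section, $\ev^*x^n\neq 0$. Hence, if $n+1$ is invertible in $\k$, then $H^{2n}(\cL\CP^n)$ is spanned by $\ev^*x^n$.

Let $R_{n,m}$ be the space of homogeneous polynomials of degree $n$ in $\k[x,u]/(u^{m+1})$. We have
\[R_{n,m}=H^{2n}(\CP^{\infty}\times\CP^m)=H^{2n}(\CP^n\times\CP^m)\ .\]

\hypertarget{shift}{}

\begin{lem}[Shift Lemma]
	Assume that $n+1$ is invertible in $\k$. Then
	\[I_m^{2n}(\CP^n)=\{f\in R_{n,m}\vb f(x+u,u)=f(x,u)\}\ .\]
\end{lem}

\begin{proof}
	First, we describe an infinite cyclic cover of $\cL_m\CP^n$. Let $S:=S^{2n+1}$. Every loop in $\CP^n$ lifts to a loop in $S$, so $\cL S\to\cL\CP^n$ is a principal bundle for the group $G$ of loops in the unit complex numbers. We have $\pi_0(G)=\Z$, generated by $t\mapsto e^{2\pi it}$. The identity component is $G_0=S^1\times\exp(iV)$, where $V$ is the vector space of continuous real functions on the circle with mean zero. Both factors of $G_0$ are preserved by rotation. Hence
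	\[\tilde\cL:=(\cL S/G_0\times S^{2m+1})/S^1\]
	is an infinite cyclic cover of $\cL_m\CP^n$, and its deck group is generated by the map induced by
	\[\sigma\colon\cL S\to\cL S\ ,\qquad\sigma(\gamma)(t):=e^{2\pi it}\gamma(t)\ .\]
	
	Next, we replace $\tilde\cL$ by a more convenient model. The torus $T=\R^2/\Z^2$ acts freely on $\cL S\times S^{2m+1}$ by
	\[(a,s)\cdot(\gamma,z):=(e^{2\pi ia}\gamma(\,\boldsymbol{\cdot}+s),e^{2\pi is}z)\]
	and we denote the quotient by $E$. The projection $E\to\tilde\cL$ is a bundle with fibre $V$, so it is a weak homotopy equivalence. Letting $\sigma$ act trivially on $z$, we have
	\[\sigma((a,s)\cdot(\gamma,z))=(a-s,s)\cdot\sigma(\gamma,z)\ .\]
	So $\sigma$ acts on $E$, covering its action on $\tilde\cL$. Let $x,u\in H^2(E)$ be the Chern classes associated to the characters $a$ and $s$ of $T$. The last equality gives
	\[\sigma^*u=u\qquad\text{and}\qquad\sigma^*x=x\pm u\ .\]
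	The sign depends on conventions, and it does not affect the invariants of $\sigma^*$.
	
	The space $E$ is weakly equivalent to $(\cL S\times S^{\infty}\times S^{2m+1})/T$, where $T$ acts on $S^{\infty}$ through $a$. This is a bundle over $\CP^{\infty}\times\CP^m$ with fibre $\cL S$. As $\cL S$ is $(2n-1)$-connected, the Serre spectral sequence gives the exact sequence
	\begin{equation}\label{eq:serre}
		0\to R_{n,m}\to H^{2n}(E)\to H^{2n}(\cL S)\ .
	\end{equation}
	The constant loops in $S$ give a lift
	\[\CP^n\times\CP^m=(S\times S^{2m+1})/T\to E\]
	of $\iota$, and the pullback along this lift is the identity on $R_{n,m}$.
	
	Now pick $c\in H^{2n}(\cL_m\CP^n)$, and let $\tilde c$ be its pullback to $E$. The restriction of $c$ to the fibre $\cL\CP^n$ is a multiple of $\ev^*x^n$ by Proposition \ref{prp:ziller}. Therefore the restriction of $\tilde c$ to $\cL S$ is pulled back from $H^{2n}(S)=0$. By \eqref{eq:serre}, we get $\tilde c\in R_{n,m}$, and then $\iota^*c=\tilde c$. Being pulled back from $\cL_m\CP^n$, the class $\tilde c$ is fixed by $\sigma^*$. This proves one inclusion.
	
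	Conversely, an infinite cyclic cover has the exact sequence
	\[H^{2n}(\cL_m\CP^n)\to H^{2n}(\tilde\cL)\xrightarrow{\sigma^*-\textup{id}}H^{2n}(\tilde\cL)\ .\]
	Hence every invariant $f\in R_{n,m}\subset H^{2n}(E)=H^{2n}(\tilde\cL)$ is the pullback of a class $c$, and we have $\iota^*c=f$.
\end{proof}

\subsection{Power Maps}

Let $M$ be a closed connected manifold.

\hypertarget{power}{}

\begin{lem}[Power Lemma]
	Let $l$ be a positive integer which is invertible in $\k$. Then $I_m(M)$ is preserved by the automorphism $\lambda$ of $H^*(M)[u]/(u^{m+1})$ which fixes $H^*(M)$ and sends $u$ to $lu$.
\end{lem}

\begin{proof}
	Let $Z$ be the space $\cL M$ with the circle action $s\cdot\gamma=\gamma(\,\boldsymbol{\cdot}+ls)$, and define $Z_m:=(Z\times S^{2m+1})/S^1$. It contains $M\times\CP^m$ as the constant loops. We have two maps $\alpha,\beta\colon Z_m\to\cL_m M$ given by
	\[\alpha(\gamma,z):=(\gamma(l\,\boldsymbol{\cdot}\,),z)\qquad\text{and}\qquad\beta(\gamma,z):=(\gamma,z^{(l)})\]
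	where $z^{(l)}$ is the unit vector in the direction of $(z_0^l,\ldots,z_m^l)$. Both are well defined, since the formulas are equivariant before taking the quotients.
	
	On $M\times\CP^m$, the map $\alpha$ is the identity and $\beta$ induces $\lambda$. Moreover, $\beta$ is a homeomorphism on the fibres, and it covers a self-map of $\CP^m$ which is an isomorphism on cohomology. So $\beta^*$ is an isomorphism by the Serre spectral sequence.
	
	Given $c\in H^*(\cL_m M)$, put $c':=(\beta^*)^{-1}\alpha^*c$. Restricting $\beta^*c'=\alpha^*c$ to the constant loops, we get $\lambda(\iota^*c')=\iota^*c$. Hence $\lambda^{-1}$ preserves $I_m(M)$, and so does $\lambda$ since $I_m(M)$ is finite-dimensional.
\end{proof}

The classes of low degree always extend:

\begin{lem}\label{lem:low-degree}
	If $a\in H^0(M)$ or $a\in H^1(M)$, then $u^ia\in I_m(M)$ for every $i\geq 0$.
\end{lem}

\begin{proof}
	It is enough to show that $a\in I_m(M)$ for $a\in H^1(M)$. Consider the component of $\cL_m M$ consisting of contractible loops. It is a bundle over $\CP^m$ with connected fibre, and a constant loop gives a section. So the transgression to $H^2(\CP^m)$ vanishes, and the class $\ev^*a$ on the fibre extends over this component. We extend it by zero over the other components. Its restriction to $H^1(M\times\CP^m)=H^1(M)$ is $a$.
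\end{proof}

Finally, the following lemma allows us to raise the dimension of an example:

\begin{lem}\label{lem:torus}
	Let $M$ be admissible and $T^j$ be the $j$-torus. Then $T^*(M\times T^j)$ and $T^*M$ have the same order of dilation, and the same order of semi-dilation.
\end{lem}

\begin{proof}
	The space of contractible loops in $T^j$ equivariantly deformation retracts onto the constant loops, by lifting a loop to $\R^j$ and moving it linearly to its mean. Hence the K\"unneth formula gives
	\[I_m(M\times T^j)=I_m(M)\otimes H^*(T^j)\ .\]
	The top class of $M\times T^j$ is $\mu\otimes\tau$, where $\tau$ is the top class of $T^j$. Multiplying by $\tau$ in one direction, and taking the coefficient of $\tau$ in the other, we see that each condition in Proposition \ref{prp:criterion} holds for $M\times T^j$ if and only if it holds for $M$.
\end{proof}

\section{Comparison of the Two Orders}

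In this last section, we will apply the lemmas above to prove the results stated in the introduction.

\subsection{Complex Projective Spaces}

\begin{thm}\label{thm:projective}
	Let $\k$ be a field of characteristic $p>0$, and $n$ be a positive multiple of $p$, which is odd if $p$ is odd. Then
	\[\SD(T^*\CP^n)=q\qquad\text{and}\qquad\D(T^*\CP^n)=\infty\]
	where $q$ is the largest power of $p$ dividing $n$.
\end{thm}

\begin{proof}
	The manifold $\CP^n$ is spin for odd $n$, so it is admissible in all cases. Also, $n+1=1$ in $\k$, so the \hyperlink{shift}{Shift Lemma} applies. We orient $\CP^n$ so that $\mu=x^n$.
	
	The polynomial $x^p-xu^{p-1}$ is invariant under the shift, because
	\[(x+u)^p-(x+u)u^{p-1}=x^p-xu^{p-1}\]
	in characteristic $p$. Hence for every $m$ we have
	\begin{equation}\label{eq:invariant}
		(x^p-xu^{p-1})^{n/p}\in I_m^{2n}(\CP^n)\ .
	\end{equation}
	This class is congruent to $x^n$ modulo $u$. By Proposition \ref{prp:criterion}(i), we get $\D(T^*\CP^n)>m$ for every $m$.
	
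	For the order of semi-dilation, write $n=qr$, where $r$ is invertible in $\k$. Then
	\[(x+u)^n-x^n=(x^q+u^q)^r-x^n\equiv r\,x^{n-q}u^q\pmod{u^{q+1}}\ .\]
	So $x^n$ is invariant in $R_{n,m}$ if and only if $m<q$. By Proposition \ref{prp:criterion}(ii), we have $\SD(T^*\CP^n)>m$ if and only if $m<q$, which completes the proof.
\end{proof}

\begin{rmk}
	Suppose instead that $n$ is odd and $n(n+1)$ is invertible in $\k$. If $f\in R_{n,1}$ is congruent to $x^n$ modulo $u$, then $f(x+u,u)-f(x,u)=nx^{n-1}u\neq 0$. Hence both orders are equal to $1$, which recovers the known dilation on $T^*\CP^n$, see \cite{seidel-solomon} and \cite{hepworth}.
\end{rmk}

\subsection{The Range of Dimensions}

\begin{thm}\label{thm:range}
	There is an admissible $d$-manifold $M$ with $\SD(T^*M)\neq\D(T^*M)$ if and only if $\k$ has characteristic $p>0$ and $d\geq 2p$. In that case, $M$ can be chosen with $\SD(T^*M)=p$ and $\D(T^*M)=\infty$.
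\end{thm}

\begin{proof}
	If $\k$ has characteristic $p>0$ and $d\geq 2p$, then $M=\CP^p\times T^{d-2p}$ has the required orders by Theorem \ref{thm:projective} and Lemma \ref{lem:torus}.
	
	For the converse, let $M$ be an admissible $d$-manifold, and assume that $\k$ has characteristic zero, or characteristic $p$ with $d<2p$. Since $\SD\leq\D$ by definition, we only need to show that $\D(T^*M)>m$ implies $\SD(T^*M)>m$. By Proposition \ref{prp:criterion}, we are given a class
	\[f=\mu+ua_1+\ldots+u^ma_m\in I_m^d(M)\qquad\text{with }a_i\in H^{d-2i}(M)\]
	and we want to show that $\mu\in I_m^d(M)$.
	
	The automorphism $\lambda$ in the \hyperlink{power}{Power Lemma} is diagonalisable, with the eigenvalue $l^i$ on $u^iH^*(M)$. Its projection onto the eigenvalue $1$ is a polynomial in $\lambda$, so it preserves $I_m(M)$. In characteristic zero, we take $l=2$, and the projection of $f$ is $\mu$.
	
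	In characteristic $p$, we take $l$ to be a primitive root modulo $p$. The projection of $f$ gives
	\[\mu+\sum_{\substack{1\leq i\leq m\\ (p-1)\vb i}}u^ia_i\in I_m^d(M)\ .\]
	Every $a_i$ in this sum has degree at most $d-2(p-1)\leq 1$. So every term $u^ia_i$ of the sum lies in $I_m^d(M)$ by Lemma \ref{lem:low-degree}. Subtracting them, we get $\mu\in I_m^d(M)$.
\end{proof}

\subsection{Subcritical Handles}

By \cite{cieliebak}, attaching a subcritical handle does not change symplectic cohomology: the Viterbo transfer map is an isomorphism. However, the handle can remove an ordinary cohomology class which a semi-dilation needs.

\begin{cor}\label{cor:handle}
	Let $\k$ have characteristic $2$, and $X:=T^*\CP^2$. There is a Weinstein domain $X'$, obtained by attaching one subcritical handle to $X$, such that
	\[\SD(X)=2\qquad\text{and}\qquad\SD(X')=\infty\ .\]
\end{cor}

\begin{proof}
	The first equality is Theorem \ref{thm:projective}. The boundary $\partial X$ is an $S^3$-bundle over $\CP^2$, so $\pi_2(\partial X)\to\pi_2(X)\simeq\Z$ is an isomorphism. Represent a generator by an embedded $2$-sphere in the $7$-manifold $\partial X$. Since $c_1(X)=0$, the contact distribution is a trivial complex bundle over this sphere, and so is $TS^2\otimes\C$. By the $h$-principle for subcritical isotropic embeddings \cite[Chapter 7]{cieliebak-eliashberg}, we can take the sphere to be isotropic with trivial conformal symplectic normal bundle. We attach a Weinstein $3$-handle along it, which is subcritical as $\dim X=8$, and call the result $X'$. It is homotopy equivalent to $\CP^2/\CP^1=S^4$. In particular, $c_1(X')=0$, and $H^*(X')$ is concentrated in degrees $0$ and $4$.
	
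	Assume that $X'$ has an $m$-semi-dilation. After increasing $m$, we can assume $m\geq 2$. Then $c_m(1+u^{-2}a)=0$ for some $a\in H^4(X')$. By Proposition \ref{prp:transfer} and Theorem \ref{thm:viterbo}, there is $b\in\k$ such that
	\[[\CP^2]\times[\CP^0]+b\,[\CP^0]\times[\CP^2]\in H_4(\CP^2\times\CP^m)\]
	lies in the kernel of $\iota_*$. But $x^2+xu$ takes the value $1$ on this class, and it lies in the image of $\iota^*$ by \eqref{eq:invariant}. This is a contradiction, hence $\SD(X')=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abouzaid}
M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, Free loop spaces in geometry and topology, IRMA Lect. Math. Theor. Phys., vol.~24, Eur. Math. Soc., 2015.

\bibitem{bo-orbits}
M.~B\"okstedt and I.~Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. \textbf{162} (1999).

\bibitem{bo-projective}
M.~B\"okstedt and I.~Ottosen, \emph{String cohomology groups of complex projective spaces}, Algebr. Geom. Topol. \textbf{7} (2007).

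\bibitem{bfg}
D.~Burghelea, Z.~Fiedorowicz, and W.~Gajda, \emph{Adams operations in Hochschild and cyclic homology of de Rham algebra and free loop spaces}, $K$-Theory \textbf{4} (1991).

\bibitem{cieliebak}
K.~Cieliebak, \emph{Handle attaching in symplectic homology and the chord conjecture}, J. Eur. Math. Soc. \textbf{4} (2002).

\bibitem{cieliebak-eliashberg}
K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem{cjy}
R.~L. Cohen, J.~D.~S. Jones, and J.~Yan, \emph{The loop homology algebra of spheres and projective spaces}, Categorical decomposition techniques in algebraic topology, Progr. Math., vol.~215, Birkh\"auser, 2004.

\bibitem{gutt-hutchings}
J.~Gutt and M.~Hutchings, \emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem{hepworth}
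R.~A. Hepworth, \emph{String topology for complex projective spaces}, preprint, 2009.

\bibitem{li}
Y.~Li, \emph{Exact Calabi--Yau categories and odd-dimensional Lagrangian spheres}, Quantum Topol. \textbf{15} (2024).

\bibitem{moreno-zhou}
A.~Moreno and Z.~Zhou, \emph{A landscape of contact manifolds via rational SFT}, arXiv:2012.04182.

\bibitem{seidel-solomon}
P.~Seidel and J.~P. Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem{viterbo1}
C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999).

\bibitem{viterbo2}
C.~Viterbo, \emph{Functors and computations in Floer homology with applications, II}, preprint.

\bibitem{zhao}
J.~Zhao, \emph{Periodic symplectic cohomologies and obstructions to exact Lagrangian immersions}, Ph.D. thesis, Columbia University, 2016.

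\bibitem{zhou}
Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds II--$k$-dilations}, Adv. Math. \textbf{406} (2022), arXiv:1910.06132.

\bibitem{ziller}
W.~Ziller, \emph{The free loop space of globally symmetric spaces}, Invent. Math. \textbf{41} (1977).

\end{thebibliography}

\end{document}
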